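\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\sinc}{\mathop{\mathrm{sinc}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pe}{\mathcal{P}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Signs, Spacings and Superoscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal of fixed bandwidth can be made to pass through any finite
number of prescribed points, at a price in energy and in dynamic range.
One expects the price to be highest when the amplitudes alternate in
sign, and to rise when the points are pushed together. In general both
expectations are false.

We prove that they are exactly true, for any number of arbitrarily
placed points, as long as no two consecutive points are further apart
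than the Nyquist spacing. Alternating signs then maximize the minimal
energy, and both the minimal energy and the minimal peak amplitude of
an alternating signal are monotone in every single gap. The Nyquist
spacing cannot be replaced by any larger number. It follows that the
smallest eigenvalue and the determinant of the sinc Gram matrix are
monotone in every gap, and that Slepian's prolate eigenvalue is the
optimal bound for unequally spaced points in this range, with no loss
of any factor. The results on the energy extend to periodic signals,
and hence to rectangular Vandermonde matrices.
\end{abstract}

\section{Introduction}

Kempf \cite{K} proved that, for any bandwidth $\omega_{max}$, there are
signals which take $N$ arbitrary values at $N$ arbitrary times. If the
times are closely spaced and the values alternate in sign, such a
signal superoscillates. The theorem does not say how large the signal
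must be elsewhere, although it was expected, following Berry
\cite{Berry}, that it must be exponentially large.

The interpolating signal of least energy is obtained by inverting a
Gram matrix $G$ of sinc functions \cite{Levi,FK}. For equally spaced
times $G$ is the prolate matrix, whose spectrum was analyzed by Slepian
\cite{Slepian}. On this basis Ferreira and Kempf \cite{FK} showed that
the energy grows polynomially with the frequency of the
superoscillations and exponentially with their number. Periodic signals
were treated in \cite{TGK}, and the dynamic range of some explicit
constructions in \cite{CK}.

Unequally spaced points have mostly been studied in the theory of
super-resolution, where the quantity of interest is the smallest
eigenvalue of $G$ or of its periodic analog. Demanet and Nguyen
\cite{DN} showed by perturbation theory that, among subsets of a
sufficiently fine grid, consecutive points are the worst. Off the grid
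there are bounds which have the right order in the minimal spacing, but
whose constants are not sharp \cite{BDGY,LL,BG}. Recently, Shah and
Urschel \cite{SU} found the sharp exponential rate for \emph{square}
Vandermonde matrices with a given minimal spacing. There the product
formula for Lagrange polynomials is available. It shows that equal
spacing is the worst case for the determinant and, up to a power of
$N$, for the norm of the inverse. These works need no upper bound on
the gaps within a cluster, or bound only its diameter. We will bound
each gap by the Nyquist spacing. In return we will be able to compare
two sets of points exactly, amplitude by amplitude, for all $N$.

We address three points.

Firstly, we show that if all gaps are below the Nyquist spacing then
the signs of the entries of $G^{-1}$ form a checkerboard. Alternating
amplitudes are therefore the most expensive ones. This turns out to be
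a consequence of the uncertainty relation $\Delta T\ge 1/4\omega_{max}$,
which was the second result of \cite{K}.

Secondly, and this is the main result, we show that the energy of every
alternating set of amplitudes increases whenever any one gap is
shortened. Equal spacing is therefore the exact worst case for a given
smallest gap, and the exact best case for a given largest gap.

Thirdly, we show that the same comparison holds if the energy is
replaced by the peak amplitude, i.e., for the dynamic range itself.

Our proofs translate one block of points relative to the others. A
similar motion, of blocks of zeros, was used by Abreu and Speckbacher
\cite{AS} to prove the Donoho--Stark conjecture. They exclude
non-optimal configurations through the second variation, whereas we
determine the sign of the first variation. Dividing an extremal function
or its derivative by a linear factor, as we will do repeatedly, is a
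classical device of Chebyshev approximation and of de Branges theory
\cite{dB}.

\section{An example}
\label{example}

We choose the unit of time so that the Nyquist spacing
$1/2\omega_{max}$ equals $1$, and we write $\sinc t=\sin(\pi t)/\pi t$.
Consider two points at distance $d$, and let $s=\sinc d$. The least
energy of a signal with the values $-a_1$ and $a_2$ at these points,
where $a_1,a_2\ge0$, is
\begin{equation}
E=\frac{a_1^2+2s\,a_1a_2+a_2^2}{1-s^2}. \label{two}
\end{equation}
The Gram matrix has smallest eigenvalue $1-|s|$ and determinant
$1-s^2$.

For $0<d\le1$, $s$ decreases from $1$ to $0$. Opposite signs are then
the expensive choice, and the price falls as $d$ grows. As soon as $d$
exceeds $1$, $s$ is negative and equal signs are more expensive. Also,
the energy for $(a_1,a_2)=(1,0)$ starts to rise again, and the smallest
eigenvalue and the determinant start to fall. No general comparison
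principle can therefore extend beyond the Nyquist spacing.

For large $N$ it is not evident that anything of this survives. The
points may cover many Nyquist intervals, so that the entries of $G$
have both signs and oscillate as the points move, while the smallest
eigenvalue arises from cancellations which are exponentially fine in
$N$. We will therefore not work with the entries of $G$, but with the
zeros of the interpolating signals.

\section{How does the energy depend on the points?}

\subsection{Definitions}

The space $H$ of signals consists of the square integrable functions
with Fourier transform supported in $[-\frac12,\frac12]$. By the
Paley--Wiener theorem these are the entire functions of exponential
type at most $\pi$ which are square integrable on $\R$. The energy of
$\phi$ is $\|\phi\|^2=\int|\phi|^2dt$. If $\phi\in H$, then
$\phi'\in H$, $\phi(t)\to0$ as $t\to\pm\infty$, and $\phi/(t-z)\in H$
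for every zero $z$ of $\phi$. The function $k_x(t)=\sinc(t-x)$ obeys
$(k_x,\phi)=\phi(x)$.

Let $\Lambda=\{t_1<\dots<t_N\}$, $N\ge2$. We call the $t_j$ the
\emph{nodes} and $d_m=t_{m+1}-t_m$ the \emph{gaps}. The Gram matrix
$G_{jk}=\sinc(t_j-t_k)$ depends only on the gaps. It is positive
definite, since the $k_{t_j}$ are linearly independent \cite{K}. The
signal of least energy with $\phi(t_j)=y_j$ is
\begin{equation}
\phi=\sum_b c_b\,k_{t_b},\qquad c=G^{-1}y,\qquad
\|\phi\|^2=y^*G^{-1}y .
\end{equation}
For real $y$ it obeys
\begin{equation}
(\phi,h)=\sum_b c_b\,h(t_b)\qquad\mbox{for all }h\in H. \label{quad}
\end{equation}
We write $\ell_j$ for the signal of least energy with
$\ell_j(t_b)=\delta_{jb}$. Its coefficients are $c_b=G^{-1}_{jb}$.
Given amplitudes $a_j\ge0$, the cost of the alternating values
$y_j=(-1)^ja_j$ is
\begin{equation}
E(\Lambda,a)=\sum_{j,k}(-1)^{j+k}\,G^{-1}_{jk}\,a_ja_k . \label{E}
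\end{equation}
We call $\Lambda'$ a \emph{contraction} of $\Lambda$ if it has the same
number of nodes and $d'_m\le d_m$ for all $m$.

\subsection{Proposition}

\begin{proposition}\label{main}
Let $N\ge2$ be arbitrary, and let all gaps lie in $(0,1]$.
\begin{itemize}
\item[(a)] $(-1)^{j+k}G^{-1}_{jk}\ge0$ for all $j,k$. The inequalities
are strict if all gaps are less than $1$.
\item[(b)] For all $a_j\ge0$, $E(\Lambda,a)$ is a non-increasing
function of each gap. If all gaps are less than $1$ and all $a_j>0$,
then $\partial E/\partial d_m<0$ for every $m$.
\end{itemize}
In particular, if $\Lambda'$ is a contraction of $\Lambda$ and if the
complex numbers $y_j$ obey $|y_j|\le a_j$, then there is a signal with
$\phi(t_j)=y_j$ on $\Lambda$ and $\|\phi\|^2\le E(\Lambda',a)$.
\end{proposition}

The last statement follows from (a), which gives
$y^*G^{-1}y\le E(\Lambda,a)$, and from (b). By Sec.~\ref{example}, the
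bound $1$ on the gaps cannot be increased in either (a) or (b).

\subsection{Proof}
\label{proof}

We begin with an outline. The uncertainty relation implies that
$\ell_j$ has no zeros between $t_1$ and $t_N$ other than the prescribed
ones, and this gives (a). For (b), we express $\partial E/\partial d_m$
as the total force on the nodes to the right of the $m$-th gap. In each
gap the interpolating signal has a zero, and each such zero yields one
linear inequality for the forces. A minimum principle then shows that
all the total forces have the same sign.

By continuity it suffices to treat gaps $d_m<1$ and amplitudes $a_j>0$.
All functions in the proof are real on $\R$.

\subsubsection*{The uncertainty relation along a chain of zeros}

Suppose that $h\in H$ and that $th$ is square integrable. Then the
Fourier transform of $h$ has a square integrable derivative and
vanishes at $\pm\frac12$. Wirtinger's inequality, applied to the
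transform of a translate of $h$, gives for every real $\tau$
\begin{equation}
\int(t-\tau)^2h^2\,dt\ \ge\ \tfrac14\,\|h\|^2 . \label{ucr}
\end{equation}
This is the uncertainty relation of \cite{K}. Taking for $\tau$ the
midpoint of $x$ and $x'$, we find for $h\ne0$
\begin{equation}
\int(t-x)(t-x')\,h^2\,dt>0\qquad\mbox{if }|x'-x|<1. \label{short}
\end{equation}
The following lemma carries this over to long intervals.

\begin{lemma}\label{chain}
Let $F=(t-y)g$ with $y\in\R$ and $0\ne g\in H$. Suppose that $F$
vanishes at $x_0<\dots<x_n$, where $n\ge1$ and $x_{i+1}-x_i<1$. Then
\begin{equation}
\int\frac{F^2}{(t-x_0)(t-x_n)}\,dt>0 .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Put $q_i=(t-x_i)(t-x_{i+1})$ and $h_i=F/q_i$.
Then $h_i\in H$ and $th_i$ is square integrable. Since
$(x_{i+1}-x_i)/q_i=1/(t-x_{i+1})-1/(t-x_i)$, the following sum
telescopes:
\begin{equation}
\frac{(x_n-x_0)\,F^2}{(t-x_0)(t-x_n)}
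=\sum_{i=0}^{n-1}(x_{i+1}-x_i)\,\frac{F^2}{q_i}
=\sum_{i=0}^{n-1}(x_{i+1}-x_i)\,q_ih_i^2 . \label{tele}
\end{equation}
Each term on the right has a positive integral by Eq.~\ref{short}.\qed

\subsubsection*{The signs}

Fix $j$ and put $F_j=(t-t_j)\ell_j$. This function vanishes at all
nodes. Let $z\in[t_1,t_N]$ be a zero of $\ell_j$. The points $t_j$ and
$z$, together with the nodes between them, form a chain as in
Lemma~\ref{chain}. Therefore, by Eq.~\ref{quad} with $h=F_j/(t-z)$,
\begin{equation}
\sum_bG^{-1}_{jb}\,h(t_b)=(\ell_j,h)
=\int\frac{F_j^2}{(t-t_j)(t-z)}\,dt>0 . \label{zero}
\end{equation}
If $z$ were not a node, or were a multiple zero at a node, then $h$
would vanish at all nodes, contradicting Eq.~\ref{zero}. Hence the zeros
of $\ell_j$ in $[t_1,t_N]$ are exactly the nodes $t_k$, $k\ne j$, and
they are simple. Since $\ell_j(t_j)=1$, it follows that $\ell_j$ is
positive on the gaps adjacent to $t_j$, and that
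$(t_k-t_j)\ell_j'(t_k)$ has the sign $(-1)^{j+k}$.

Now take $z=t_k$. Only the term $b=k$ remains in Eq.~\ref{zero}, and we
obtain
\begin{equation}
G^{-1}_{jk}\,(t_k-t_j)\,\ell_j'(t_k)>0\qquad(k\ne j). \label{sign}
\end{equation}
Thus $G^{-1}_{jk}$ has the sign $(-1)^{j+k}$. The diagonal entries are
positive because $G$ is positive definite. This proves (a).

\subsubsection*{The forces}

Let $\phi=\sum c_bk_{t_b}$ be the signal of least energy with the values
$y_b=(-1)^ba_b$. By (a), $c_b$ has the sign $(-1)^b$, so that
\begin{equation}
w_b:=c_by_b>0 .
\end{equation}
Differentiating $E=y^TG^{-1}y$ at fixed $y$ gives
\begin{equation}
\frac{\partial E}{\partial t_b}=-c^T\frac{\partial G}{\partial t_b}\,c
=-2p_b,\qquad p_b:=c_b\,\phi'(t_b). \label{force}
\end{equation}
We think of $p_b$ as the force on the node $t_b$. The forces add up to
$(\phi,\phi')=0$. To widen the $m$-th gap is to translate all nodes with
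$b>m$. Hence
\begin{equation}
\frac{\partial E}{\partial d_m}=-2S_m,\qquad S_m:=\sum_{b>m}p_b ,
\end{equation}
and we must show that $S_1,\dots,S_{N-1}$ are positive. The individual
forces have both signs, and we will not need to know them.

\begin{lemma}\label{gap}
In each interval $(t_m,t_{m+1})$ there is a point $z$ with
$\sum_b p_b/(t_b-z)>0$.
\end{lemma}

\noindent\emph{Proof.} The signal changes sign in the interval. Let $z$
be its first zero there, and put $u=\phi/(t-z)\in H$. Since
$(-1)^m\phi>0$ on $[t_m,z)$, we have $(-1)^mu(z)=(-1)^m\phi'(z)\le0$.

We first apply Eq.~\ref{quad} to $u'$. On the one hand,
$(\phi,u')=\int(t-z)uu'\,dt=-\frac12\|u\|^2$. On the other hand,
$u'(t_b)=\phi'(t_b)/(t_b-z)-y_b/(t_b-z)^2$. Therefore
\begin{equation}
\sum_b\frac{p_b}{t_b-z}=\sum_b\frac{w_b}{(t_b-z)^2}-\frac12\|u\|^2 .
\label{ident}
\end{equation}
It remains to bound $\|u\|^2$. We saw that $\ell_m$ is positive on the
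interval, so $F_m(z)>0$. Put
\begin{equation}
\gamma=\frac{u(z)}{F_m(z)},\qquad h=\frac{u-\gamma F_m}{t-z}.
\end{equation}
Then $(-1)^m\gamma\le0$. The function $h$ is entire, of type at most
$\pi$ and square integrable, so $h\in H$. Since $F_m$ vanishes at all
nodes, $h(t_b)=y_b/(t_b-z)^2$, and Eq.~\ref{quad} gives
\begin{equation}
\sum_b\frac{w_b}{(t_b-z)^2}=(\phi,h)=\|u\|^2-\gamma\int uF_m\,dt .
\label{second}
\end{equation}
We evaluate the last integral by Eq.~\ref{quad} for $\ell_m$, applied to
the signal $(t-t_m)u\in H$:
\begin{equation}
\int uF_m\,dt=\bigl(\ell_m,(t-t_m)u\bigr)
=\sum_{b\ne m}G^{-1}_{mb}\,y_b\,\frac{t_b-t_m}{t_b-z}. \label{third}
\end{equation}
No node lies between $t_m$ and $z$, so all the fractions are positive.
By (a), every term then has the sign $(-1)^m$. Hence
$\gamma\int uF_m\,dt\le0$, and Eq.~\ref{second} yields
$\|u\|^2\le\sum_bw_b/(t_b-z)^2$. The right hand side of Eq.~\ref{ident}
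is therefore at least $\frac12\sum_bw_b/(t_b-z)^2>0$.\qed

\subsubsection*{A minimum principle}

\begin{lemma}\label{minp}
Let $p_1,\dots,p_N$ be any real numbers with sum zero, and let
$S_i=\sum_{b>i}p_b$. If $S_m$ is the smallest of $S_1,\dots,S_{N-1}$,
then for all $z\in(t_m,t_{m+1})$
\begin{equation}
\sum_b\frac{p_b}{t_b-z}\ \le\
S_m\left(\frac1{t_N-z}+\frac1{z-t_1}\right).
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Put $r_b=1/(t_b-z)$. Since $p_b=S_{b-1}-S_b$ and
$S_0=S_N=0$, summation by parts gives
\begin{equation}
\sum_bp_br_b=\sum_{i=1}^{N-1}S_i\,(r_{i+1}-r_i)
=S_m\,(r_N-r_1)+\sum_{i\ne m}(S_i-S_m)(r_{i+1}-r_i).
\end{equation}
For $i\ne m$ the nodes $t_i$ and $t_{i+1}$ lie on the same side of $z$,
so $r_{i+1}<r_i$. The last sum is thus not positive.\qed

We now choose the gap in which $S_m$ is smallest and, in this gap, the
point $z$ of Lemma~\ref{gap}. Lemma~\ref{minp} shows that $S_m>0$. Hence
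all $S_i$ are positive. This proves (b) and completes the proof of
Proposition~\ref{main}.\qed

\subsection{The worst case}

Let $\lambda(\Lambda)$ be the smallest eigenvalue of $G$. Then
$1/\lambda(\Lambda)$ is the energy required for the most expensive
values with $\sum|y_j|^2=1$.

\begin{corollary}\label{eig}
For gaps in $(0,1]$, $\lambda(\Lambda)$ and $\det G$ are non-decreasing
in each gap. For gaps in $(0,1)$, the eigenvalue $\lambda(\Lambda)$ is
simple and strictly increasing in each gap, and its eigenvector strictly
alternates in sign.
\end{corollary}

\noindent\emph{Proof.} By (a), $1/\lambda(\Lambda)$ is the maximum of
$E(\Lambda,a)$ over unit vectors $a\ge0$, so it is monotone by (b). For
gaps less than $1$ the matrix $(-1)^{j+k}G^{-1}_{jk}$ has positive
entries. By Perron's theorem its largest eigenvalue is simple, with a
unit eigenvector $a>0$. For a contraction $\Lambda'$ with at least one
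shorter gap, (b) then gives
$1/\lambda(\Lambda)=E(\Lambda,a)<E(\Lambda',a)\le1/\lambda(\Lambda')$.
Finally, let $\Lambda_n$ consist of the first $n$ nodes. By Cramer's
rule, $1/\det G=\prod_{n=2}^NE(\Lambda_n,(0,\dots,0,1))$, and each factor
is monotone.\qed

We remark that $\det G$ is the $N$-point correlation function of the
sine process of random matrix theory. In field theory language, $G$ is
the covariance of the amplitudes at the nodes of a Gaussian field whose
spectrum is flat up to an ultraviolet cut-off. Their entropy is
$\frac12\log\det G$ plus a constant. Thus, below the cut-off length,
moving the points together can only lower this entropy.

Let $\Lambda_\delta$ consist of $N$ nodes with all gaps equal to
$\delta$, and put $\lambda_N(\delta)=\lambda(\Lambda_\delta)$.

\begin{corollary}\label{equi}
Let $0<\delta<1$. If all gaps of $\Lambda$ lie in $[\delta,1]$, then
$E(\Lambda,a)\le E(\Lambda_\delta,a)$ for all $a\ge0$, and
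$\lambda(\Lambda)\ge\lambda_N(\delta)$. That is, for all complex $c_j$,
\begin{equation}
\int_{-1/2}^{1/2}\Bigl|\sum_{j=1}^Nc_j\,e^{2\pi i\omega t_j}\Bigr|^2
d\omega\ \ge\ \lambda_N(\delta)\sum_{j=1}^N|c_j|^2 .
\end{equation}
If instead all gaps are at most $\delta$, then
$E(\Lambda,a)\ge E(\Lambda_\delta,a)$ and
$\lambda(\Lambda)\le\lambda_N(\delta)$. In both cases,
$\lambda(\Lambda)=\lambda_N(\delta)$ only if all gaps equal $\delta$.
\end{corollary}

\noindent\emph{Proof.} One of the two sets is a contraction of the
other. For the case of equality, apply the strict monotonicity to
$\Lambda_\delta$ and to the set whose gaps are $(d_m+\delta)/2<1$.\qed

\subsection{Beethoven with an irregular clock}

The number $\delta\lambda_N(\delta)$ is the smallest eigenvalue of the
prolate matrix of size $N$ and half bandwidth $\delta/2$. For fixed
$0<\delta<1$ and $N\to\infty$, Slepian's asymptotic formula
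\cite{Slepian} reads in our notation
\begin{equation}
\lambda_N(\delta)\ \sim\
\frac{4\sqrt{\pi N\cos(\pi\delta/2)}}{\delta\,\sin(\pi\delta/2)}\;
\tan^{2N}\!\left(\frac{\pi\delta}4\right). \label{slepian}
\end{equation}
Corollary~\ref{equi} transfers this formula, and any other estimate for
equally spaced points, to irregular points without loss. If all gaps lie
between $\delta_1$ and $\delta_2<1$, then
\begin{equation}
\lambda_N(\delta_1)\ \le\ \lambda(\Lambda)\ \le\ \lambda_N(\delta_2),
\end{equation}
and both bounds are attained.

Consider the example of \cite{Berry,K}, a recording of 5000 seconds
which is to be matched by a 1Hz signal. With $40\,000$ samples per second
we have $N=2\cdot10^8$ and $\delta=5\cdot10^{-5}$. The exponential factor
which Eq.~\ref{slepian} gives for the worst-case energy is about
$10^{1.76\cdot10^9}$. One might hope to lower the worst-case energy by
placing the samples cleverly. Corollary~\ref{equi} shows that this is
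impossible: among all placements of $N$ samples which never leave more
than $1/40\,000$ of a second between neighbors, the regular one is
strictly the cheapest.

\section{The dynamic range obeys the same comparison}

\subsection{Proposition}

A superoscillating signal must have large amplitudes somewhere. To
measure this directly, let $\B$ be the set of entire functions $f$ of
exponential type at most $\pi$ which are real on $\R$ and obey $|f|\le1$
there. For amplitudes $a_j>0$ define
\begin{equation}
\frac1{D(\Lambda,a)}=\rho(\Lambda,a)
=\max_{f\in\B}\ \min_j\ \frac{(-1)^jf(t_j)}{a_j}.
\end{equation}
Thus $D$ is the least peak amplitude of a bounded bandlimited signal
with $(-1)^j\phi(t_j)\ge a_j$ for all $j$. The maximum exists because
$\B$ is compact under locally uniform convergence. It is positive
because interpolation is possible.

\begin{proposition}\label{peak}
For gaps in $(0,1]$ and any $a_j>0$, $D(\Lambda,a)$ is a non-increasing
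function of each gap. In particular, for $0<\delta\le1$, equal spacing
minimizes $D$ among the sets with gaps at most $\delta$, and maximizes
it among the sets with gaps in $[\delta,1]$.
\end{proposition}

We will use the inequality of Duffin and Schaeffer \cite{DS}:
\begin{equation}
f(t)^2+f'(t)^2/\pi^2\le1\qquad\mbox{for all }f\in\B,\ t\in\R.
\label{ds}
\end{equation}
It implies that $\arcsin f$ has Lipschitz constant $\pi$. Hence $f$
needs at least one unit of time to go from $-1$ to $1$ or back.

The bound on the gaps is again sharp. Take $a=(1,1,1)$ and the nodes
$0,1,2+\eta$. If $f\in\B$ has $f(0)=-1$ and $f(1)=1$, then the Lipschitz
bound forces $f=-\cos\pi t$ on $[0,1]$, and hence everywhere. Therefore
$D=1$ for $\eta=0$, but $D>1$ for $0<\eta<2$.

\subsection{Proof}

The idea is to let the optimal signal follow the moving nodes by a small
change of the time variable, $t\to t+\epsilon V(t)$. The result stays
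bandlimited to first order if $V$ is rational with poles at critical
points of the signal. It stays within its bounds if these critical
points are not among the highest peaks. The minimum principle will show
that there are enough such points.

Fix $\Lambda$ and $m$, and let $f\in\B$ be optimal. Put $v_j=1$ for $j>m$
and $v_j=0$ for $j\le m$. Let $X$ be the finite set of points
$x\in(t_1,t_N)$ with $f'(x)=0$ and $|f(x)|<1$. Let $\mathcal V$ be the
real span of $f'$ and of the functions $f'/(t-x)$, $x\in X$.

\subsubsection*{Choice of the variation}

We claim that there is an $h\in\mathcal V$ with
\begin{equation}
(-1)^j\bigl(h(t_j)+v_jf'(t_j)\bigr)\ge0\qquad\mbox{for all }j.
\label{feas}
\end{equation}
Suppose not. By Farkas' lemma there are then numbers $\mu_j\ge0$ with
\begin{equation}
\sum_j\mu_j(-1)^jh(t_j)=0\quad\mbox{for all }h\in\mathcal V,
\qquad \sum_j\mu_j(-1)^jv_jf'(t_j)<0. \label{farkas}
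\end{equation}
Put $p_j=\mu_j(-1)^jf'(t_j)$ and $S_i=\sum_{j>i}p_j$. The choice $h=f'$
gives $S_0=0$, and the inequality in Eq.~\ref{farkas} says that $S_m<0$.
Let $\alpha,\dots,\beta-1$ be a maximal run of consecutive indices at
which $S_i$ takes its minimum. Then $1\le\alpha<\beta\le N$,
$p_\alpha>0>p_\beta$, and $p_j=0$ for $\alpha<j<\beta$. In particular,
\begin{equation}
(-1)^\alpha f'(t_\alpha)>0>(-1)^\beta f'(t_\beta). \label{ends}
\end{equation}

For $\alpha\le j\le\beta$, let $I_j$ be the component of
$\{t\in[t_\alpha,t_\beta]:(-1)^jf(t)>0\}$ which contains $t_j$. These
intervals are disjoint, and each contains exactly one node. Let $x_j$
maximize $(-1)^jf$ on $I_j$. By Eq.~\ref{ends},
\begin{equation}
t_\alpha<x_\alpha<\dots<x_\beta<t_\beta ,
\end{equation}
so each $x_j$ is an interior maximum. Thus $f'(x_j)=0$ and
$(-1)^jf''(x_j)\le0$. Since $t_\beta-t_\alpha\le\beta-\alpha$, two
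consecutive $x_j$ are less than one unit apart. The values of $f$ at
these two points have opposite signs, so by Eq.~\ref{ds} they cannot both
have modulus $1$. Hence one of the points, say $x=x_n$, belongs to $X$.

We insert $h=f'/(t-x)$ into the first sum in Eq.~\ref{farkas}. The terms
with $j\le\alpha$ or $j\ge\beta$ add up to $\sum p_j/(t_j-x)$. This is
negative by Lemma~\ref{minp}, applied after deleting the nodes strictly
between $t_\alpha$ and $t_\beta$. A term with $\alpha<j<\beta$ and
$t_j\ne x$ equals $p_j/(t_j-x)=0$. If $t_j=x$, then $j=n$ and the term
equals $\mu_n(-1)^nf''(x_n)\le0$. The whole sum is therefore negative.
This contradicts Eq.~\ref{farkas} and proves the claim.

\subsubsection*{Widening the gap}

Take $h$ as in Eq.~\ref{feas}. It is entire, of type at most $\pi$ and
bounded on $\R$. We have $h=Vf'$, where $V$ is rational, bounded at
infinity, and has poles only in $X$. Choose a neighborhood of $X$ on
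which $|f|$ stays below some constant less than $1$. On this
neighborhood, $|f+\epsilon h|\le1$ for small $\epsilon>0$. Outside it,
$|V|\le C$ for some $C$, and the Cauchy--Schwarz inequality and
Eq.~\ref{ds} give
\begin{equation}
|f+\epsilon Vf'|\le\sqrt{f^2+f'^2/\pi^2}\,\sqrt{1+\pi^2C^2\epsilon^2}
\le1+O(\epsilon^2).
\end{equation}
At the displaced nodes, Taylor's formula and Eq.~\ref{feas} give
\begin{equation}
(-1)^j(f+\epsilon h)(t_j+\epsilon v_j)\ \ge\ (-1)^jf(t_j)-O(\epsilon^2).
\end{equation}
After normalizing $f+\epsilon h$, we see that increasing $d_m$ by
$\epsilon$ lowers $\rho$ by at most $O(\epsilon^2)$. The lower right Dini
derivative of $\rho$ with respect to $d_m$ is therefore nonnegative at
every point. Since $|f'|\le\pi$ on $\B$, $\rho$ is continuous, and so it
is non-decreasing in $d_m$. This proves Proposition~\ref{peak}.\qed

\subsection{The size of the optimal bound}

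Let $D_N(\delta)$ and $E_N(\delta)$ be the values of $D$ and $E$ for
$\Lambda_\delta$ and unit amplitudes. Proposition~\ref{peak} says that a
signal which alternates with amplitude at least $1$ at $N$ points with
gaps at most $\delta<1$ has peak amplitude at least $D_N(\delta)$. This
optimal bound grows exponentially:
\begin{equation}
\lim_{N\to\infty}D_N(\delta)^{1/N}=\cot(\pi\delta/4). \label{rate}
\end{equation}
Indeed, Proposition~\ref{main}(a) gives
$1/\lambda_N\le E_N\le N/\lambda_N$. Since $|\phi(t)|\le\|\phi\|$ on $H$,
we have $D_N^2\le E_N$. Conversely, fix $\epsilon>0$ with
$(1+\epsilon)\delta<1$ and let $N\ge1/\epsilon$. Multiply the optimal
bounded signal by $\sinc((t-\tau)/N)$, where $\tau$ is the midpoint of
the nodes. This factor has energy $N$ and is at least $2/\pi$ at the
nodes. Stretching time by $1+\epsilon$ turns the product into an element
of $H$, so that by (a)
\begin{equation}
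(1+\epsilon)\,N\,D_N(\delta)^2\ \ge\
(2/\pi)^2\,E_N\bigl((1+\epsilon)\delta\bigr).
\end{equation}
Eq.~\ref{rate} now follows from Eq.~\ref{slepian} on letting first
$N\to\infty$ and then $\epsilon\to0$.

\section{Generalization to periodic signals and to time-varying
bandwidths}

\subsection{Periodic signals and Vandermonde matrices}

Fix an integer $M\ge N$. Let $\Pe_K$ be the span of the $K$ functions
$e^{2\pi int/M}$ with $n=-\frac{K-1}2,-\frac{K-3}2,\dots,\frac{K-1}2$. We
take $\Pe_M$ as the space of signals, with integrals over $[0,M]$. Its
Nyquist spacing is $1$, and its Gram matrix is
\begin{equation}
G_{jk}=\frac{\sin\pi(t_j-t_k)}{M\sin(\pi(t_j-t_k)/M)} .
\end{equation}
Up to conjugation by a diagonal unitary matrix, $MG=W^*W$, where $W$ is
the $M\times N$ Vandermonde matrix with entries $e^{2\pi int_j/M}$,
$0\le n<M$. If all gaps are at most $1$ then $t_N-t_1<M$, so that $W$ has
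full rank.

\begin{proposition}\label{per}
Proposition~\ref{main} and Corollary~\ref{eig} hold for this matrix $G$.
Thus, for every $M\ge N$, the smallest singular value of $W$ is
non-decreasing in each of the $N-1$ angular gaps between consecutive
nodes, as long as these are at most $2\pi/M$. There is no condition on
the remaining gap which closes the circle.
\end{proposition}

\noindent\emph{Proof.} Put $s(t)=(M/\pi)\sin(\pi t/M)$ and $r=s'/s$. Then
$s$ has the sign of $t$ for $|t|<M$, and
\begin{equation}
r'=-\frac1{s^2},\qquad r(x)-r(y)=\frac{s(y-x)}{s(x)s(y)}. \label{sr}
\end{equation}
Multiplication by $s(t-x)$ or $s'(t-x)$ maps $\Pe_K$ into $\Pe_{K+1}$.
Division by $s(t-x)$ at a zero $x$ maps into $\Pe_{K-1}$. Also
$\Pe_{K-1}\subset\Pe_{K+1}$. We repeat Sec.~\ref{proof} with the linear
factors $t-x$ replaced by $s(t-x)$, as follows.

Let $h\in\Pe_{M-1}$, and let $\tau$ be the midpoint of $x$ and $x'$. The
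form $\int\cos(2\pi(t-\tau)/M)\,|h|^2dt$ is given by a tridiagonal matrix
of size $M-1$, with zero diagonal and off-diagonal entries of modulus
$\frac12$. Its largest eigenvalue is $\cos(\pi/M)$. Since
\begin{equation}
s(t-x)\,s(t-x')=\frac{M^2}{2\pi^2}
\left(\cos\frac{\pi(x'-x)}M-\cos\frac{2\pi(t-\tau)}M\right),
\end{equation}
we obtain the analog of Eq.~\ref{short}. By Eq.~\ref{sr}, the sum in
Eq.~\ref{tele} telescopes with the positive coefficients
$s(x_{i+1}-x_i)$. Hence Lemma~\ref{chain} holds for $F\in\Pe_{M+1}$ and
$x_n-x_0<M$. With $F_j=s(t-t_j)\ell_j$, the proof of (a) and the
calculation of the forces are unchanged.

In Lemma~\ref{gap} put $u=\phi/s(t-z)$, and apply Eq.~\ref{quad} to the
derivative of $r(t-z)\phi\in\Pe_M$. Integration by parts and Eq.~\ref{sr}
give
\begin{equation}
\sum_bp_b\,r(t_b-z)=\sum_b\frac{w_b}{s(t_b-z)^2}-\frac12\|u\|^2 .
\end{equation}
Eqs.~\ref{second} and \ref{third} hold with
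$h=(u-\gamma F_m)/s(t-z)\in\Pe_M$ and with the positive fractions
$s(t_b-t_m)/s(t_b-z)$. Thus $\sum_bp_b\,r(t_b-z)>0$. Finally, the proof of
Lemma~\ref{minp} applies to $r_b=r(t_b-z)$, because Eq.~\ref{sr} gives
$r_{i+1}<r_i$ for $i\ne m$, and $r_N>r_1$.\qed

\subsection{Time-varying bandwidths}

In \cite{K} it was proposed to describe a time-varying bandwidth by a
time-dependent minimum uncertainty. The rule of signs fits this
description. Let $\mathcal H$ be a space of entire functions which are
real on $\R$, and which form a Hilbert space with the norm of $L^2(\nu)$
for some measure $\nu$ on $\R$. Suppose that $\mathcal H$ has a smooth
reproducing kernel and is closed under division by $t-z$ at real zeros
$z$. The real parts of de Branges spaces without common real zeros
\cite{dB} are examples. Define
\begin{equation}
\Delta(\tau)=\inf\bigl\{\,\|(t-\tau)h\|\ :\ h,\,th\in\mathcal H,\
\|h\|=1\,\bigr\}.
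\end{equation}

\begin{proposition}
Suppose that the Gram matrix $G$ of the kernel is invertible, and that
$d_m<2\Delta\bigl((t_m+t_{m+1})/2\bigr)$ for all $m$. Then
$(-1)^{j+k}G^{-1}_{jk}>0$ for all $j,k$. Moreover, as long as these
conditions hold, the energy $G^{-1}_{jj}$ of $\ell_j$ strictly decreases
when any other node moves away from $t_j$.
\end{proposition}

\noindent\emph{Proof.} By the triangle inequality,
$\Delta(\tau')\ge\Delta(\tau)-|\tau-\tau'|$. Hence every subinterval
$[x,x']$ of a gap also has length less than twice the value of $\Delta$
at its midpoint. This gives Eq.~\ref{short}, with $d\nu$ in place of
$dt$, for such $x,x'$. Nothing else about the norm was used in deriving
Eq.~\ref{sign} and the signs. The last statement follows from
Eq.~\ref{sign}, since Eq.~\ref{force} gives
$\partial G^{-1}_{jj}/\partial t_k=-2G^{-1}_{jk}\ell_j'(t_k)$.\qed

\section{Outlook}

The existence theorem of \cite{K} shows that the Nyquist spacing is no
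barrier to interpolation. We found that it is nevertheless an exact
threshold. Below it, the cost of superoscillations is ordered by the
signs and by the gaps, for any number of points, and for the energy as
well as for the peak amplitude. Immediately above it, this order is
lost. The uncertainty relation of \cite{K}, which was introduced there
as a property that survives superoscillations, is what fixes the
threshold for the energy.

Several questions are not settled here. Our comparison says nothing
about sets with a gap above the Nyquist spacing, and Eq.~\ref{two} shows
that a statement about such sets cannot rest on monotonicity alone. We
have treated the $L^2$ and $L^\infty$ norms by different arguments, and
we have no proof for the other $L^p$ norms. Finally, for time-varying
bandwidths we obtained the signs but not the full comparison, because
Lemma~\ref{gap} and the vanishing of the total force use translation
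invariance. It would be interesting to find the motion of the nodes
which replaces translation when the ultraviolet cut-off varies in space.

\begin{thebibliography}{99}
\bibitem{K} A. Kempf, \emph{Black holes, bandwidths and Beethoven},
J. Math. Phys. {\bf 41} (2000) 2360, gr-qc/9907084.
\bibitem{Berry} M. V. Berry, \emph{Faster than Fourier}, in
\emph{Quantum Coherence and Reality}, World Scientific (1994), 55--65.
\bibitem{Levi} L. Levi, \emph{Fitting a bandlimited signal to given
points}, IEEE Trans. Inform. Theory {\bf 11} (1965) 372--376.
\bibitem{FK} P. J. S. G. Ferreira, A. Kempf, \emph{Superoscillations:
faster than the Nyquist rate}, IEEE Trans. Signal Process. {\bf 54}
(2006) 3732--3740.
\bibitem{Slepian} D. Slepian, \emph{Prolate spheroidal wave functions,
Fourier analysis, and uncertainty V: the discrete case}, Bell Syst.
Tech. J. {\bf 57} (1978) 1371--1430.
\bibitem{TGK} E. Tang, L. Garg, A. Kempf, \emph{Scaling properties of
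superoscillations and the extension to periodic signals},
arXiv:1512.00109.
\bibitem{CK} L. Chojnacki, A. Kempf, \emph{New methods for creating
superoscillations}, arXiv:1608.03121.
\bibitem{DN} L. Demanet, N. Nguyen, \emph{The recoverability limit for
superresolution via sparsity}, arXiv:1502.01385.
\bibitem{BDGY} D. Batenkov, L. Demanet, G. Goldman, Y. Yomdin,
\emph{Conditioning of partial nonuniform Fourier matrices with clustered
nodes}, arXiv:1809.00658.
\bibitem{LL} W. Li, W. Liao, \emph{Stable super-resolution limit and
smallest singular value of restricted Fourier matrices},
arXiv:1709.03146.
\bibitem{BG} D. Batenkov, G. Goldman, \emph{Single-exponential bounds for
the smallest singular value of Vandermonde matrices in the sub-Rayleigh
regime}, arXiv:2107.09326.
\bibitem{SU} R. Shah, J. Urschel, \emph{On the exponential rate of the
condition number of Fourier submatrices and Vandermonde matrices},
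arXiv:2604.15135.
\bibitem{AS} L. D. Abreu, M. Speckbacher, \emph{Optimal concentration in
the Paley--Wiener space}, arXiv:2607.19192.
\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions},
Prentice-Hall (1968).
\bibitem{DS} R. J. Duffin, A. C. Schaeffer, \emph{Some inequalities
concerning functions of exponential type}, Bull. Amer. Math. Soc.
{\bf 43} (1937) 554--556.
\end{thebibliography}

\end{document}
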